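\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.4cm,right=3.4cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{subsection}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CalE}{\mathcal{E}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\CalQ}{\mathcal{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\PRT}{\mathsf{PRT}}
\newcommand{\FCat}[1]{\mathsf{FCat}^{(#1)}}
\newcommand{\Schr}{\mathsf{Schr}}
\newcommand{\Motz}{\mathsf{Motz}}
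\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\SComp}{\mathsf{SComp}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\Di}{\mathsf{Di}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\La}{\mathtt{a}}
\newcommand{\Lb}{\mathtt{b}}
\newcommand{\Up}{{\uparrow}}
\newcommand{\ev}{\operatorname{ev}}

\title[Operads from monoids by linear forms and decompositions]
{Operads from monoids by linear forms \\ and leftmost decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Giraudo's construction $\T$ is a functor from monoids to set-operads
    which preserves injections and surjections. We prove this theorem by
    reading words as linear forms, so that the operad axioms are inherited
    and need no separate verification. We then give short proofs of all the
    presentations by generators and relations established by Giraudo for
    this construction. They use no rewriting system and no enumeration. One
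    statement about left cancellable monoids covers the operads on planar
    rooted trees, trees of fixed arity, compositions, and segmented
    compositions. The operads on Schr\"oder trees, Motzkin words, and directed
    animals, and the diassociative and triassociative operads, each need
    only a brief further argument.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An operad is an abstract system of operations which can be substituted into
one another. Many families of combinatorial objects carry such a structure,
and a large supply of examples comes from a construction of
Giraudo~\cite{Gir15}. Given a monoid~$M$, the nonempty words on~$M$ form an
operad~$\T M$: to substitute a word~$y$ for a letter~$m$, one writes~$y$ in
place of~$m$ and multiplies its letters on the left by~$m$. The central
theorem of~\cite{Gir15} says that~$\T$ is a functor from monoids to operads
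preserving injections and surjections. The other theorems of that paper are
presentations by generators and relations, of~$\T M$ itself and of several
of its nonsymmetric suboperads.
\smallskip

The construction has precursors in the work of M\'endez and Nava~\cite{MN93}
and of Berger and Moerdijk~\cite{BM03}. When~$M$ is a group, $\T M$ is also a
semidirect product in the sense of~\cite{SW03}. In~\cite{Gir15}, and again in
Dotsenko's account~\cite{Dot19}, the operad axioms are obtained by
inspection. The presentations take much more work. For most of the
suboperads, Giraudo orients the relations, proves termination, and finds the
generating series of the normal forms. Separately, he characterizes the words
of the operad and counts them through a bijection with a known family. The
presentation follows from the agreement of the two counts. We refer
to~\cite{Gir18} for a general account of these methods.
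\smallskip

In this paper, we prove all these theorems again by means of two observations.
\smallskip

The first one is that a word $x_1 \dots x_n$ is the list of coefficients of the
linear form $x_1 r_1 + \dots + x_n r_n$ on the monoid ring of~$M$. Composition
of words is then composition of functions, and one identity, distributivity,
accounts for all the nonsymmetric axioms. That linear forms are closed under
substitution is of course classical; it underlies the algebraic theory of
modules in the sense of Lawvere~\cite{Law63}. We claim no novelty for it,
and the theorem it proves was elementary from the start.
\smallskip

The second one brings the larger saving. In an operad given by generators and
relations, write an element as a generator applied to smaller elements, with
the first of these as small as possible. In our examples the place of this
cut can be read on the associated word. The word therefore determines the
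element, by induction, and nothing has to be counted.
Separating normal forms in a concrete model is an old device, usually
attributed to van der Waerden~\cite{vdW48}, and the normal forms that we meet
are essentially those of~\cite{Gir15}. What we add is the direct recovery of
the decomposition from the word, the uniform Theorem~\ref{thm:saturated}, and
an extremal argument for the one operad having a cubic relation. When the
generators of Theorem~\ref{thm:saturated} are indexed by a whole monoid, its
relations are those of family associative algebras, whose free objects are
described by Foissy~\cite{Foi21}. This overlaps with our statement in the
cases of compositions and segmented compositions.
\smallskip

The text has three sections. Section~\ref{sec:operads} fixes the notation and
proves two small lemmas on decompositions. Section~\ref{sec:functor} proves
the main theorem and the presentation of~$\T M$; it does not depend on these
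lemmas. Section~\ref{sec:presentations} deals with the suboperads. No result
of~\cite{Gir15} is used in any proof. Its statements are quoted with the
numbering of the arXiv version.

\section{Operads and decompositions} \label{sec:operads}

\subsection{Operads}
We work with operads in sets having no element of arity~$0$
(see~\cite{LV12}), and we abbreviate nonsymmetric by \emph{ns}. The unit
is~$\One$, the arity of~$A$ is~$|A|$, the partial compositions are
the~$\circ_i$, and the full composition is $f \circ [A_1, \dots, A_r]$. For a
binary element~$*$, we write $A * B$ instead of $* \circ [A, B]$.
\medskip

The defining example of an operad is the \emph{endomorphism operad}~$\CalE_X$
of a set~$X$. Its elements of arity~$n$ are the maps $X^n \to X$, its unit is
the identity, $f \circ_i g$ is the substitution of~$g$ for the $i$th argument
of~$f$, and a permutation~$\sigma$ acts by
\begin{equation}
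    (f \cdot \sigma)(r_1, \dots, r_n) :=
    f\left(r_{\sigma^{-1}(1)}, \dots, r_{\sigma^{-1}(n)}\right).
\end{equation}

\subsection{Presentations of nonsymmetric operads}
Let~$\CalQ$ be a ns operad generated by a set~$G$, and consider some relations
between elements of~$G$ which hold in~$\CalQ$. In every proof of a
presentation, $\CalP$ denotes the free ns operad on~$G$ divided by the
congruence generated by these relations, and
\begin{equation}
    \ev : \CalP \to \CalQ
\end{equation}
is the surjective morphism sending each generator to itself. The relations
\emph{present}~$\CalQ$ when~$\ev$ is injective. We call~$\ev(T)$ the
\emph{word} of~$T$.
\medskip

In the rest of this section, the generators have arity at least~$2$. Thus
$\CalP(1) = \{\One\}$, and any other element~$T$ of~$\CalP$ has a
\emph{decomposition} $T = g \circ [A_1, \dots, A_r]$ with $g \in G$. We call
it \emph{leftmost} if~$|A_1|$ is minimal among all decompositions of~$T$. A
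pair~$(g, h)$ of generators is \emph{movable} if
$g \circ_1 h = g' \circ_j h'$ in~$\CalP$ for some generators~$g'$, $h'$ and
some~$j \geq 2$.

\begin{Lemma} \label{lem:leftmost}
    Let $g \circ [A_1, \dots, A_r]$ be a leftmost decomposition. If
    $A_1 = h \circ [B_1, \dots, B_m]$ with $h \in G$, then~$(g, h)$ is not
    movable. In particular, $A_1 = \One$ if~$(g, h)$ is movable for
    all~$h \in G$.
\end{Lemma}
\begin{proof}
    Replacing $g \circ_1 h$ by $g' \circ_j h'$ with $j \geq 2$ would give a
    decomposition with first argument~$B_1$, and $|B_1| < |A_1|$.
\end{proof}

\begin{Lemma} \label{lem:reading}
    Suppose that for each $T \ne \One$ of~$\CalP$ one can select an expression
    $T = f \circ [A_1, \dots, A_r]$, with $f \in \CalP$ and $r \geq 2$, so that
    the word of~$T$ determines~$f$ and the words of the~$A_i$. Then~$\ev$ is
    injective.
\end{Lemma}
\begin{proof}
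    Since $|A_i| < |T|$, the word of~$A_i$ determines~$A_i$ by induction on
    the arity. So the word of~$T$ determines~$T$.
\end{proof}

\section{The functor from monoids to operads} \label{sec:functor}

\subsection{The construction}
Let $(M, \bullet, 1)$ be a monoid and set $\T M(n) := M^n$ for $n \geq 1$.
We write tuples as words, and juxtaposition of words is concatenation. For a
word~$y$ and $m \in M$, the word $m \bullet y$ is obtained by multiplying each
letter of~$y$ on the left by~$m$. Following~\cite{Gir15}, define
$\One := (1)$ and
\begin{equation} \label{eq:structure}
    x \circ_i y := x_1 \dots x_{i - 1} \, (x_i \bullet y) \,
        x_{i + 1} \dots x_n,
    \qquad
    x \cdot \sigma := x_{\sigma(1)} \dots x_{\sigma(n)}.
\end{equation}
For a monoid morphism $\theta : M \to N$, let $\T \theta : \T M \to \T N$
apply~$\theta$ to each letter.

\subsection{Main properties}

\subsubsection{Functoriality}

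\begin{Theorem}[{\cite[Theorem~2.4]{Gir15}}] \label{thm:functor}
    For every monoid~$M$, $\T M$ is a symmetric operad, and~$\T$ is a functor
    from monoids to symmetric operads. It sends injective morphisms to
    injective morphisms and surjective morphisms to surjective morphisms.
\end{Theorem}
\begin{proof}
    Let $R := \Z[M]$ be the monoid ring, which has~$M$ as a basis. Associate
    with $x \in M^n$ the element
    \begin{equation}
        \lambda_x : (r_1, \dots, r_n) \mapsto x_1 r_1 + \dots + x_n r_n
    \end{equation}
    of~$\CalE_R(n)$. Its value on the $i$th unit vector is~$x_i$, so~$\lambda$
    is injective. The map~$\lambda_\One$ is the identity. Expanding
    $x_i (y_1 r_i + \dots + y_m r_{i + m - 1})$ gives
    $\lambda_x \circ_i \lambda_y = \lambda_{x \circ_i y}$, and reordering the
    sum gives $\lambda_x \cdot \sigma = \lambda_{x \cdot \sigma}$. Hence~$\T M$,
    with the maps~\eqref{eq:structure}, is a suboperad of~$\CalE_R$.
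    \smallskip

    The structure of~$\T M$ is defined by placing letters and by using the
    product and the unit of~$M$, so~$\T \theta$ preserves it. Finally,
    $\T \theta$ is in arity~$n$ the $n$th Cartesian power of~$\theta$, and
    Cartesian powers preserve identities, composites, injections, and
    surjections.
\end{proof}

For instance, let~$M$ be the additive monoid~$\N$, so that $R = \Z[q]$. The
word~$01$ is the form $r_1 + q r_2$, and the equality
$01 \circ_2 01 = 012$ reads $r_1 + q (r_2 + q r_3) = r_1 + q r_2 + q^2 r_3$.

\subsubsection{Generators and relations}
The next statement is the operadic form of the description of the algebras
over the ns operad~$\T M$.

\begin{Theorem}[{\cite[Theorem~2.7]{Gir15}}] \label{thm:TM}
    Let~$M$ be presented by a set~$G$ of generators and a set of relations.
    As a ns operad, $\T M$ is presented by the generators
    ${\star} := (1, 1)$ and $\Up_g := (g)$, $g \in G$, and the relations
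    \begin{equation} \label{eq:TM1}
        {\star} \circ_1 {\star} = {\star} \circ_2 {\star},
        \qquad
        \Up_g \circ_1 {\star} = {\star} \circ [\Up_g, \Up_g],
    \end{equation}
    together with
    \begin{equation} \label{eq:TM2}
        \Up_{g_1} \circ_1 \dots \circ_1 \Up_{g_k} =
        \Up_{h_1} \circ_1 \dots \circ_1 \Up_{h_\ell}
    \end{equation}
    for each defining relation
    $g_1 \bullet \dots \bullet g_k = h_1 \bullet \dots \bullet h_\ell$ of~$M$.
\end{Theorem}
\begin{proof}
    These relations hold in~$\T M$ by~\eqref{eq:structure}, so that
    $\ev : \CalP \to \T M$ is defined. By~\eqref{eq:TM2}, $g \mapsto \Up_g$
    extends to a monoid morphism $m \mapsto \Up_m$ from~$M$ to~$\CalP(1)$. Set
    $\psi(x) := \Up_{x_1} \star \dots \star \Up_{x_n}$, so that
    $\ev(\psi(x)) = x$. We have $\psi(\One) = \One$ and, by~\eqref{eq:TM1},
    \begin{equation}
        \psi(x) \star \psi(y) = \psi(x y),
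        \qquad
        \Up_g \circ_1 \psi(x) = \psi(g \bullet x).
    \end{equation}
    Every element of~$\CalP$ is built from~$\One$ by applying generators,
    so~$\psi$ is surjective. Thus~$\psi$ and~$\ev$ are inverse bijections.
\end{proof}

\section{Presenting operads} \label{sec:presentations}

Let~$\N_\ell$ be the additive monoid of integers modulo~$\ell$, and~$\M$ the
multiplicative monoid of integers. Table~\ref{tab:operads} defines the ns
suboperads considered in~\cite{Gir15} by their generators. For an additive
monoid, $x + m$ is the word obtained by adding~$m$ to each letter of~$x$.

\begin{table}[ht]
    \centering
    \begin{tabular}{c|c|c|c|c}
        Monoid & Ns operad & Generators & In~\cite{Gir15} & Here \\
        \hline \hline
        $\N$ & $\PRT$ & $01$ & Proposition 3.6
            & Corollary~\ref{cor:four} \\
        $\N$ & $\FCat{k}$ & $00, 01, \dots, 0k$ & Theorem 3.9
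            & Corollary~\ref{cor:four} \\
        $\N$ & $\Schr$ & $00, 01, 10$ & Theorem 3.11
            & Theorem~\ref{thm:Schr} \\
        $\N$ & $\Motz$ & $00, 010$ & Theorem 3.14
            & Theorem~\ref{thm:Motz} \\ \hline
        $\N_2$ & $\Comp$ & $00, 01$ & Theorem 3.17
            & Corollary~\ref{cor:four} \\ \hline
        $\N_3$ & $\DA$ & $00, 01$ & Theorem 3.19
            & Theorem~\ref{thm:DA} \\
        $\N_3$ & $\SComp$ & $00, 01, 02$ & Theorem 3.21
            & Corollary~\ref{cor:four} \\ \hline
        $\M$ & $\Di$ & $01, 10$ & Proposition 3.23
            & Theorem~\ref{thm:Tr} \\
        $\M$ & $\Tr$ & $01, 10, 11$ & Proposition 3.25
            & Theorem~\ref{thm:Tr}
    \end{tabular}
    \vspace{.5em}
    \caption{The ns suboperads and the places where their presentations
    are proved.}
    \label{tab:operads}
\end{table}

\subsection{Operads from left cancellable monoids}
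Let~$M$ be \emph{left cancellable}, meaning that $m \bullet a = m \bullet b$
implies $a = b$. For $S \subseteq M$, let~$S^+$ be the set of nonempty
products of elements of~$S$. We say that~$S$ is \emph{saturated} if
\begin{equation}
    r \in S, \enspace t \in S^+, \enspace r \bullet t \in S
    \qquad \mbox{imply} \qquad t \in S.
\end{equation}

\begin{Theorem} \label{thm:saturated}
    Let~$S$ be a saturated subset of a left cancellable monoid~$M$. The ns
    suboperad of~$\T M$ generated by the $\La_s := (1, s)$, $s \in S$, is
    presented by
    \begin{equation} \label{eq:saturated}
        \La_{r \bullet t} \circ_1 \La_r = \La_r \circ_2 \La_t,
        \qquad r, \, t, \, r \bullet t \in S.
    \end{equation}
\end{Theorem}
\begin{proof}
    Both sides of~\eqref{eq:saturated} have the word $(1, r, r \bullet t)$.
    If~$A$ and~$B$ have words~$u$ and~$v$, then $T := \La_s \circ [A, B]$ has
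    the word
    \begin{equation} \label{eq:word}
        x = u \, (s \bullet v).
    \end{equation}
    By induction, the word of any element starts with~$1$ and has its other
    letters in~$S^+$. Call a position $p \geq 2$ a \emph{cut} of a word~$x$ if
    $x_j \in x_p \bullet S^+$ for all $j > p$. In~\eqref{eq:word}, the position
    $|A| + 1$ is a cut and carries the letter~$s$.
    \smallskip

    We show by induction on~$|T|$ that if the decomposition is leftmost, then
    $|A| + 1$ is the first cut of~$x$. Suppose that $q \leq |A|$ is a cut
    of~$x$. Then $s \in x_q \bullet S^+$, and~$q$ is a cut of the prefix~$u$.
    Take a leftmost decomposition $A = \La_r \circ [A', B']$. By the induction
    hypothesis, the first cut of~$u$ carries the letter~$r$, so~$x_q$ is
    equal to~$r$ or belongs to $r \bullet S^+$. Therefore $s = r \bullet t$ with
    $t \in S^+$, and $t \in S$ by saturation. Now~\eqref{eq:saturated} shows
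    that $(\La_s, \La_r)$ is movable, against Lemma~\ref{lem:leftmost}.
    \smallskip

    The word~$x$ thus determines~$u$, $s$, and $s \bullet v$, hence also~$v$
    by cancellation. Lemma~\ref{lem:reading} concludes.
\end{proof}

\subsection{Operads from additive monoids}

\subsubsection{Trees and compositions}

\begin{Corollary} \label{cor:four}
    The ns operad~$\PRT$ is free on its generator. The ns
    operads~$\FCat{k}$, $\Comp$, and~$\SComp$ are presented by the generators
    $\La_i := 0i$ and the relations
    \begin{equation} \label{eq:additive}
        \La_{i + j} \circ_1 \La_i = \La_i \circ_2 \La_j,
    \end{equation}
    where $i, j \geq 0$ and $i + j \leq k$ for~$\FCat{k}$, $i, j \in \N_2$
    for~$\Comp$, and $i, j \in \N_3$ for~$\SComp$.
\end{Corollary}
\begin{proof}
    Apply Theorem~\ref{thm:saturated} to $\{1\} \subseteq \N$,
    $\{0, \dots, k\} \subseteq \N$, $\N_2$, and~$\N_3$. In the first case
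    $r + t \geq 2$ for all $r \in S$ and $t \in S^+$, so that saturation is
    vacuous and there is no relation. In the second, $r + t \leq k$ implies
    $t \leq k$. In the last two, $S$ is the whole monoid.
\end{proof}

For~$\Comp$ and~$\SComp$, these are the four and the nine relations listed
in~\cite{Gir15}.

\subsubsection{Schr\"oder trees}

\begin{Theorem} \label{thm:Schr}
    The ns operad~$\Schr$ is presented by the generators ${\odot} := 00$,
    ${\prec} := 01$, ${\succ} := 10$ and the seven relations
    \begin{gather}
        {\odot} \circ_1 {\odot} = {\odot} \circ_2 {\odot}, \qquad
        {\odot} \circ_1 {\prec} = {\odot} \circ_2 {\succ}, \qquad
        {\odot} \circ_1 {\succ} = {\succ} \circ_2 {\odot},
        \label{eq:Schr1} \\
        {\prec} \circ_1 {\odot} = {\odot} \circ_2 {\prec}, \qquad
        {\prec} \circ_1 {\prec} = {\prec} \circ_2 {\odot}, \qquad
        {\prec} \circ_1 {\succ} = {\succ} \circ_2 {\prec},
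        \label{eq:Schr2} \\
        {\succ} \circ_1 {\odot} = {\succ} \circ_2 {\succ}.
        \label{eq:Schr3}
    \end{gather}
\end{Theorem}
\begin{proof}
    The relations hold, with words $000$, $010$, $100$, $001$, $011$, $101$,
    and~$110$. By~\eqref{eq:Schr1}, \eqref{eq:Schr2}, and
    Lemma~\ref{lem:leftmost}, any element not of the form $A \succ C$ is~$\One$,
    $\One \odot B$, or $\One \prec B$. If $T = A \succ C$, choose~$|C|$
    minimal. Then~$C$ is not itself of the form $A' \succ C'$,
    since~\eqref{eq:Schr3} would give $T = (A \odot A') \succ C'$. So each
    $T \ne \One$ has one of the five forms below, where~$u$ and~$v$ are the
    words of~$A$ and~$B$.
    \begin{equation*}
        \begin{array}{c|c|c|c|c}
            \One \odot B & \One \prec B & A \succ \One &
            A \succ (\One \odot B) & A \succ (\One \prec B) \\ \hline
            0 \, v & 0 \, (v + 1) & (u + 1) \, 0 &
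            (u + 1) \, 0 \, v & (u + 1) \, 0 \, (v + 1)
        \end{array}
    \end{equation*}
    Every word of~$\Schr$ contains a~$0$, because the generators do. Split
    the word of~$T$ at its first~$0$. The part before it is empty or
    is~$u + 1$. The part after it is empty, or is~$v$ if it contains a~$0$, or
    is~$v + 1$ otherwise. This determines the form and the words~$u$ and~$v$,
    so Lemma~\ref{lem:reading} applies.
\end{proof}

\subsubsection{Motzkin words}

\begin{Theorem} \label{thm:Motz}
    The ns operad~$\Motz$ is presented by the generators $\La := 00$,
    $\Lb := 010$ and the relations
    \begin{equation}
        \La \circ_1 \La = \La \circ_2 \La, \quad
        \Lb \circ_1 \La = \La \circ_2 \Lb, \quad
        \La \circ_1 \Lb = \Lb \circ_3 \La, \quad
        \Lb \circ_1 \Lb = \Lb \circ_3 \Lb.
    \end{equation}
\end{Theorem}
\begin{proof}
    The relations hold, with words $000$, $0010$, $0100$, and~$01010$. All
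    pairs are movable, so by Lemma~\ref{lem:leftmost} each $T \ne \One$ is
    $\La \circ [\One, A]$ or $\Lb \circ [\One, A, B]$. Its word is accordingly
    $0 \, u$ or $0 \, (u + 1) \, v$, where the words~$u$ of~$A$ and~$v$ of~$B$
    start with~$0$. The second letter tells the two cases apart, and in the
    second case~$v$ starts at the second~$0$. Apply Lemma~\ref{lem:reading}.
\end{proof}

\subsubsection{Directed animals}
We obtain~$\DA$ as a quotient of~$\FCat{1}$, and for this we need to know the
words of the latter. The following description is the case $k = 1$
of~\cite[Proposition~3.7]{Gir15}.

\begin{Proposition} \label{prop:FCat}
    A word~$x$ on~$\N$ belongs to~$\FCat{1}$ if and only if $x_1 = 0$ and
    $x_{i + 1} \leq x_i + 1$ for all $i < |x|$.
\end{Proposition}
\begin{proof}
    The set~$W$ of such words contains~$0$ and is closed under the generators,
    which act by $(u, v) \mapsto u \, (v + s)$ for $s \in \{0, 1\}$.
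    Conversely, let $x \in W$ have length $n \geq 2$ and let $s = x_p$, with
    $p \geq 2$, be the smallest of $x_2, \dots, x_n$. Then
    $s \leq x_2 \leq 1$ and $x = u \, (v + s)$, where
    $u := x_1 \dots x_{p - 1}$ and $v := (x_p \dots x_n) - s$ lie in~$W$.
    Induction on~$n$ finishes the proof.
\end{proof}

\begin{Theorem} \label{thm:DA}
    The ns operad~$\DA$ is presented by the generators $\La := 00$,
    $\Lb := 01$ and the relations
    \begin{gather}
        \La \circ_1 \La = \La \circ_2 \La, \qquad
        \Lb \circ_1 \La = \La \circ_2 \Lb, \qquad
        \Lb \circ_1 \Lb = \Lb \circ_2 \La, \label{eq:DA1} \\
        (\La \circ_1 \Lb) \circ_2 \Lb = (\Lb \circ_2 \Lb) \circ_3 \Lb.
        \label{eq:DA2}
    \end{gather}
\end{Theorem}
\begin{proof}
    By Corollary~\ref{cor:four}, the relations~\eqref{eq:DA1}
    present~$\FCat{1}$. There, the two sides of~\eqref{eq:DA2} are~$0120$
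    and~$0123$. So~$\CalP$ is the quotient of~$\FCat{1}$ by the
    congruence~$\equiv$ generated by $0120 \equiv 0123$. These two words agree
    modulo~$3$, so all the relations hold in~$\DA$, and~$\ev$ is reduction
    modulo~$3$.
    \smallskip

    Call a word of~$\FCat{1}$ \emph{gentle} if the differences of its
    consecutive letters lie in $\{-1, 0, 1\}$. Such a word is determined by
    its reduction modulo~$3$. It is therefore enough to find a gentle word in
    each class of~$\equiv$. Classes are finite; let $x = x_1 \dots x_n$
    maximize the sum of the letters in its class.
    \smallskip

    If~$x$ is not gentle, then $h := x_{p + 1} \leq x_p - 2$ for some~$p$.
    Let~$i$, $j$, and~$\ell$ be the last positions in $\{1, \dots, p\}$
    carrying a letter at most~$h$, $h + 1$, and~$h + 2$ respectively. They
    exist because $x_1 = 0$. Since letters rise by at most~$1$ at each step and
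    $x_p \geq h + 2$, we have $x_i = h$, $x_j = h + 1$, $x_\ell = h + 2$, and
    $i < j < \ell$. By Proposition~\ref{prop:FCat}, the words
    \begin{equation}
        \begin{aligned}
            u &:= (x_i \dots x_{j - 1}) - h, &
            v &:= (x_j \dots x_{\ell - 1}) - (h + 1), \\
            w &:= (x_\ell \dots x_p) - (h + 2), \qquad &
            y &:= x_1 \dots x_i \, x_{p + 2} \dots x_n
        \end{aligned}
    \end{equation}
    belong to~$\FCat{1}$; for~$y$, use $x_i = x_{p + 1}$. Hence
    \begin{equation}
        x = y \circ_i \left(0120 \circ [u, v, w, \One]\right)
        \; \equiv \;
        y \circ_i \left(0123 \circ [u, v, w, \One]\right).
    \end{equation}
    The last word is~$x$ with~$x_{p + 1}$ increased by~$3$, which contradicts
    maximality.
\end{proof}

The proof also identifies the elements of~$\DA$ with the gentle words. These
are the sequences of heights of the prefixes of Motzkin paths, through which
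$\DA$ is related to directed animals in~\cite{Gir15}.

\subsection{Operads from the multiplicative monoid}
The relations below define the triassociative operad of Loday and
Ronco~\cite{LR04}. Those in which~$\perp$ does not occur define the
diassociative operad of Loday~\cite{Lod01}. We do not need to know the
dimensions of these operads.

\begin{Theorem} \label{thm:Tr}
    The ns operad~$\Tr$ is presented by the generators ${\dashv} := 10$,
    ${\vdash} := 01$, ${\perp} := 11$ and the relations
    \begin{gather}
        {\dashv} \circ_1 {\vdash} = {\vdash} \circ_2 {\dashv}, \qquad
        {\dashv} \circ_1 {\perp} = {\perp} \circ_2 {\dashv}, \\
        {\perp} \circ_1 {\perp} = {\perp} \circ_2 {\perp}, \qquad
        {\perp} \circ_1 {\dashv} = {\perp} \circ_2 {\vdash}, \qquad
        {\perp} \circ_1 {\vdash} = {\vdash} \circ_2 {\perp}, \\
        {\dashv} \circ_1 {\dashv} = {\dashv} \circ_2 {*}, \qquad
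        {\vdash} \circ_1 {*} = {\vdash} \circ_2 {\vdash},
        \label{eq:Tr}
    \end{gather}
    where~$*$ ranges over the generators. The ns operad~$\Di$ is presented
    by~$\dashv$, $\vdash$, and those of these relations in which~$\perp$ does
    not occur.
\end{Theorem}
\begin{proof}
    The relations hold, with words $010$, $110$, $111$, $101$, $011$, $100$,
    and~$001$. For both operads, all pairs are movable. By
    Lemma~\ref{lem:leftmost}, each $T \ne \One$ is $\One \vdash B$,
    $\One \perp B$ (only for~$\Tr$), or $\One \dashv B$. Its word is
    accordingly $0 \, v$, $1 \, v$, or $1 0 \dots 0$, where~$v$ is the word
    of~$B$. Since~$v$ contains a~$1$, the word of~$T$ determines the case,
    and it determines~$v$ in the first two cases.
    \smallskip

    By~\eqref{eq:Tr}, $A \dashv (C * D) = (A \dashv C) \dashv D$. So by
    induction on~$|B|$, the element $A \dashv B$ is obtained from~$A$ by
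    applying~$|B|$ times the map $X \mapsto X \dashv \One$. In the third case,
    $T$ therefore depends only on its arity, and we select the expression
    $T = T \circ [\One, \dots, \One]$. Lemma~\ref{lem:reading} applies.
\end{proof}

\section*{Concluding remarks}
Enumeration has played no part in the proofs, but it can be recovered from
them. The forms listed for~$\Schr$ and~$\Motz$ have distinct words for distinct
choices of the form and of its arguments. They give directly the equations
$F = t + 3 t F + 2 t F^2$ and $F = t + t F + t F^2$ for the Hilbert series of
these two operads.
\smallskip

Saturation cannot be removed from Theorem~\ref{thm:saturated}. The subset
$S = \{0, 1\}$ of~$\N_3$ is not saturated, since $1 + 2 = 0$ and
$2 \in S^+ \setminus S$. Its relations~\eqref{eq:saturated} present~$\FCat{1}$
and not~$\DA$, and the cubic relation~\eqref{eq:DA2} makes up the difference.
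It would be interesting to describe the missing relations for an arbitrary
subset of a group.

\end{document}
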